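\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sproof}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\nolinebreak\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\quad}
\newcommand{\p}{{\rm P}}
\newcommand{\np}{{\rm NP}}
\newcommand{\conp}{{\rm coNP}}
\newcommand{\ph}{{\rm PH}}
\newcommand{\zpp}{{\rm ZPP}}
\newcommand{\bpp}{{\rm BPP}}
\newcommand{\et}{{\rm EXP}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\sat}{{\rm SAT}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Sig}[1]{\Sigma_{#1}^{\rm p}}
\newcommand{\SigA}[1]{\Sigma_{#1}^{{\rm p},A}}
\newcommand{\thetathree}{\Theta_3^{\rm p}}
\newcommand{\rsp}[1]{{\rm R}_{\rm T}^{\rm #1}({\rm SPARSE})}
\newcommand{\rspA}[1]{{\rm R}_{\rm T}^{{\rm #1},A}({\rm SPARSE})}

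\title{The Limits of Yap's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yap proved in 1983 that if $\np\subseteq\conp/\poly$ then the polynomial hierarchy collapses to its third level. We show that no relativizing proof can lower this collapse even to $\p^{\Sig2}$. Indeed, there is an oracle relative to which
\[\Sig3=\et^{\Sig2}\subseteq\np/\poly,\]
and the analogous statement holds at every higher level. The same oracle shows that a superpolynomial lower bound against nondeterministic circuits for $\et^{\Sig2}$, and so also for $\Sigma_2\et$, requires nonrelativizing techniques.

We also determine the consequences of sparse NP-hard sets for the two reducibilities introduced by Cai, Hemaspaandra, and Wechsung. For underproductive reductions we prove a new collapse, to $\p^{\Sig2[O(\log n)]}$, and give an oracle relative to which $\log_2 n$ queries do not suffice. For overproductive reductions we give an oracle relative to which their collapse to $\Sig2$ does not extend to $\bpp^{\np}$.
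\end{abstract}

\section{Introduction}\label{s:intro}

Many hardness results in complexity theory rest on one of two theorems about advice. Karp and Lipton~\cite{KL} showed that $\np\subseteq\p/\poly$ collapses the polynomial hierarchy to $\Sig2$. Yap~\cite{Yap} showed that $\np\subseteq\conp/\poly$ collapses it to $\Sig3$, and more generally that $\Pi_k^{\rm p}\subseteq\Sig k/\poly$ collapses it to $\Sig{k+2}$. Yap's theorem stands, for example, behind the standard lower bounds on kernelization~\cite{FS}. To know how much such results say, we need to know whether the levels in these two theorems are the right ones.

For the Karp-Lipton Theorem, the limit of relativizing methods has been known since the 1980s. The collapse has been sharpened within the second level many times (see~\cite{KW}, and \cite{HV} for the present state), but it cannot be brought down to $\p^{\np}$ by such methods. Wilson~\cite{Wil} built an oracle relative to which ${\rm E}^{\np}$ has linear-size circuits, and Heller~\cite{Hel} built one relative to which $\bpp=\et^{\np}$, so that
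\begin{equation}\label{e:heller}
\Sig2=\et^{\np}\subseteq\p/\poly .
\end{equation}

Yap's theorem has been sharpened too. K\"obler and Watanabe~\cite{KW} reached $\zpp^{\Sig2}$, and Cai, Chakaravarthy, Hemaspaandra, and Ogihara~\cite{CCHO} reached its subclass ${\rm S}_2^{\np}$; see also~\cite{AvM}. Much less has been known in the other direction. Cai, Hemaspaandra, and Wechsung~\cite{CHW}, who phrased Yap's hypothesis in terms of strong reductions to sparse sets, asked whether it yields $\ph=\Sig2$ and conjectured that no such extension is possible. Very recently, Mahmoud~\cite{Mah} constructed an oracle relative to which ${\rm DP}={\rm coDP}$ and $\Sig2\neq\Pi_2^{\rm p}$. Yap's hypothesis holds there, so this confirms the relativized conjecture. However, ${\rm DP}={\rm coDP}$ puts $\ph$ inside the Boolean hierarchy over $\Sig2$~\cite{CK}. So that oracle leaves open whether Yap's hypothesis always lets one decide $\ph$ with two queries to a $\Sig2$ set.

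The main result of this paper is that, relative to an oracle, polynomially many adaptive queries do not suffice. We prove the analog of Equation~\ref{e:heller} at every level (Theorem~\ref{t:main}):
\begin{quote}
For each $k\geq1$ there is an oracle relative to which
\[\ph=\Sig{k+2}=\et^{\Sig{k+1}}\subseteq\Sig k/\poly .\]
\end{quote}
Thus the nonuniform hierarchy collapses to level $k$, while deciding the uniform hierarchy takes exponential time even with an oracle for level $k+1$. Ko~\cite{Ko} showed how to make the uniform hierarchy stop at any prescribed level. Here the uniform and nonuniform hierarchies are as far apart as Yap's theorem allows.

The case $k=1$ also bears on circuit lower bounds. Relativizing arguments show that $\Sigma_2{\rm E}$ requires deterministic circuits of nearly maximum size~\cite{CHR,Li}. In contrast, it is open whether $\Sigma_2\et\not\subseteq\np/\poly$, a statement that Ayd{\i}nl{\i}o\u{g}lu and van Melkebeek~\cite{AvM} proved equivalent to a mild derandomization of Arthur-Merlin games. Relative to our oracle, even ${\rm E}^{\Sig2}$ is accepted by unambiguous linear-time machines with linear advice.

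Section~\ref{s:main} proves the main result. Wilson's method preserves the ``yes'' answers of an NP oracle by freezing the few strings on an accepting path. A ``yes'' answer of a $\Sig2$ oracle has no such short certificate: it may depend on every string available for coding. We therefore keep these answers as constraints. The heart of the proof is that, inside a suitable random set of strings, any of these constraints that can be met at all can be met while coding an arbitrary truth table.

Sections~\ref{s:under} and~\ref{s:over} treat the two reducibilities of~\cite{CHW} that lie between robustly strong and strong reductions. For underproductive reductions, \cite{CHW} asked whether a sparse NP-hard set gives $\ph=\Sig2$. For overproductive reductions they proved that collapse, and asked whether it extends to $\zpp^{\np}$. The table summarizes the resulting picture.

\begin{center}
\renewcommand{\arraystretch}{1.3}
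\begin{tabular}{l|l|l}
Reduction to a sparse set & $\ph$ collapses to & but, for some oracle, not to\\ \hline
strong & ${\rm S}_2^{\np}$ \cite{CCHO} & $\p^{\Sig2}$ (Corollary~\ref{c:yap})\\
underproductive & $\p^{\Sig2[O(\log n)]}$ (Theorem~\ref{t:uup}) & $\p^{\Sig2[\log_2 n]}$ (Theorem~\ref{t:ulow})\\
overproductive & $\Sig2$ \cite{CHW} & $\bpp^{\np}$ (Theorem~\ref{t:olow})
\end{tabular}
\end{center}
The last column is necessarily relativized, since refuting any of these implications outright would prove $\p\neq\np$.

\section{Reducibilities, Formulas, and Procedures}\label{s:defs}

Consider nondeterministic oracle machines that have a polynomial clock independent of the oracle, and whose paths end in {\bf acc}, {\bf rej}, or~{\bf ?}. We call $N^S$ {\em underproductive\/} if on no input does it have both an {\bf acc} path and a {\bf rej} path. We call it {\em overproductive\/} if on every input it has a path of one of these two kinds.

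\begin{definition}[\cite{Lon,CHW}]
$L\leq_{\rm T}^{\rm SN}S$ via $N$ if $N^S$ is underproductive and overproductive, and $L$ is the set of inputs on which it has an {\bf acc} path. If moreover $N^D$ is underproductive for every set $D$, we write $L\leq_{\rm T}^{\rm U}S$. If instead $N^D$ is overproductive for every $D$, we write $L\leq_{\rm T}^{\rm O}S$.
\end{definition}

The classes of sets that reduce to a sparse set in these three senses are denoted $\rsp{SN}$, $\rsp U$, and $\rsp O$. Gavald\`a and Balc\'azar~\cite{GB} showed, by a relativizing proof, that $\rsp{SN}=\np/\poly\cap\conp/\poly$. When we relativize to $A$, the reducing machine has access both to the fixed oracle $A$ and to the variable oracle $D$.

As usual, ${\rm E}={\rm DTIME}[2^{O(n)}]$ and $\et={\rm DTIME}[2^{n^{O(1)}}]$, and exponential-time machines may ask exponentially long queries. We write $\thetathree$ for $\p^{\Sig2[O(\log n)]}$, where the brackets bound the number of queries. Logarithms are to base~2.

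We identify a truth assignment with the set of variables that it makes true. An oracle is then an assignment to variables indexed by strings. A {\em $t$-CNF\/} is a finite conjunction of clauses with at most $t$ literals each, and $t$-DNFs are defined dually. A $\Pi_1[t]$ formula is a $t$-CNF, and a $\Sigma_1[t]$ formula is a $t$-DNF. A $\Sigma_{d+1}[t]$ formula is a disjunction of at most $2^t$ many $\Pi_d[t]$ formulas, and dually for $\Pi_{d+1}[t]$.

Let $K_d^A$ be the set of all $\langle M,x,1^m\rangle$ such that
\[(\exists z_1\in\bits^m)(\forall z_2\in\bits^m)\cdots(Qz_d\in\bits^m)\]
the deterministic machine $M^A$ accepts $(x,z_1,\ldots,z_d)$ within $m$ steps. This set is many-one complete for $\SigA d$. By the standard translation~\cite{FSS}, for each fixed $q$ the statement ``$q\in K_d^A$'' is a $\Sigma_d[|q|]$ formula in the strings of length less than $|q|$.

\begin{definition}
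A {\em $(d,t)$-procedure\/} $P$ is a binary decision tree of depth at most $t$ whose inner nodes are labeled with $\Sigma_d[t]$ formulas, mentioning at most $2^t$ variables in all, and whose leaves are labeled with strings. $P(X)$ is the label of the leaf reached under assignment $X$.
\end{definition}

We will repeatedly use the following consequence of the familiar bounded search tree for satisfiability. Call a random set $X$ {\em $t$-thin\/} if $\Pr[I\subseteq X]\leq(2t)^{-|I|}$ for every finite set $I$.

\begin{lemma}\label{l:repair}
Let $\varphi$ be a fixed $t$-CNF, let $X$ be a $t$-thin random set of variables, and let $s\geq1$. With probability at least $1-2^{-s}$ the following holds. If some subset of $X$ satisfies $\varphi$, then so does a subset of $X$ that has fewer than $s$ elements, all of which occur in $\varphi$.
\end{lemma}
\sproof
Build a tree of sets, independent of $X$, with root $\emptyset$. A node $I$ that satisfies $\varphi$ is a leaf. Otherwise take the first clause that $I$ falsifies, and give $I$ the child $I\cup\{z\}$ for each positive literal $z$ of that clause. There are at most $t^s$ nodes at depth $s$, and each has $s$ elements. So with probability at least $1-2^{-s}$ none of them is a subset of $X$.

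Assume this, and let $Y\subseteq X$ satisfy $\varphi$. If a node $I\subseteq Y$ falsifies a clause, then the negative literals of that clause are false under $Y$ too, so $Y$ contains one of its positive literals. Hence each node contained in $Y$ either satisfies $\varphi$ or has a child contained in $Y$. Descending from the root, we meet a satisfying node before depth $s$.~\qed

\section{A Strong Separation of the Uniform and Nonuniform Hierarchies}\label{s:main}

We first prove a combinatorial statement, Theorem~\ref{t:code}, and then derive the oracles from it.

Let $k,a\geq1$ and $\lambda\geq2$ be integers. Call the elements of $\Lambda=\{\lambda,\lambda^2,\lambda^3,\ldots\}$ {\em levels}. The system ${\cal S}(k,a,\lambda)$ has a variable
\[[n,u,v,x,w_1,\ldots,w_k]\]
for each $n\in\Lambda$, $x\in\bits^n$, and $u,v,w_1,\ldots,w_k\in\bits^{an}$. The {\em key\/} of this variable is $(n,u,v)$. Its {\em row\/} is the set of variables that agree with it in every coordinate but possibly $w_k$. Level $n$ has $2^{((k+2)a+1)n}$ variables. So if $\lambda\geq(k+2)a+2$, which we always assume, then
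\begin{equation}\label{e:low}
\mbox{at most $2^n$ variables lie below level $n$.}
\end{equation}
For an assignment $X$, let $\Gamma_{n,u,v,x}(X)$ be the truth value of
\[(\exists w_1)(\forall w_2)\cdots(Qw_k)\,\bigl[\,[n,u,v,x,w_1,\ldots,w_k]\in X\,\bigr].\]
We index the bits of a string $y\in\bits^{2^n}$ by the strings $x\in\bits^n$.

\begin{definition}\label{d:codes}
$X$ {\em codes $y$ at level $n$} if both of the following hold.
\begin{enumerate}
\item\label{p:advice} $(\exists u,v)(\forall x)\,[\,y_x=\Gamma_{n,u,v,x}(X)\,]$.
\item\label{p:uniform} $(\forall x)\,[\,y_x=1\longleftrightarrow(\exists u)(\forall v)\,\Gamma_{n,u,v,x}(X)=1\,]$.
\end{enumerate}
\end{definition}

The first condition will provide the advice, and the second will provide the uniform collapse.

\begin{theorem}\label{t:code}
For all integers $k,c\geq1$ there is an $a$ such that the following holds for all sufficiently large $\lambda$. For each $n\in\Lambda$, let $P_n$ be a $(k+1,2^{cn})$-procedure over the variables of ${\cal S}(k,a,\lambda)$ with outputs in $\bits^{2^n}$. Then there is an assignment $X$ such that
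\[(\forall n\in\Lambda)\,[\,X\mbox{ codes }P_n(X)\mbox{ at level }n\,].\]
If $k=1$, we may require that $X$ contain at most one variable from each row.
\end{theorem}

Note that $P_n$ may inspect all levels, including the one at which its output is to be coded. The proof is by induction on $k$, and the base case contains the main idea.

\medskip
\noindent{\bf Proof for $k=1$}\quad
Let $a=6c$ and $t_n=2^{cn}$. Since $\lambda\geq 3a+2$, we have $t_n\geq64$ at every level. We make two independent random choices.
\begin{itemize}
\item The {\em base\/} $B$ contains one uniformly chosen variable from each row, independently for different rows.
\item The set $F$ of {\em free\/} keys contains each key of level $n$ independently with probability $1/(2t_n)$.
\end{itemize}
For a set $G$ of keys, let $B[G]$ consist of the elements of $B$ whose keys are in $G$. Call $X$ {\em admissible\/} if $B-B[F]\subseteq X\subseteq B$. Admissibility is a condition on each level separately, so it also makes sense for assignments to only some of the levels.

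Each node of $P_n$ is labeled with a disjunction of $t_n$-CNFs. A {\em certificate\/} for $P_n$ is obtained by choosing a leaf, choosing one CNF from each node at which the path to that leaf takes the ``yes'' branch, and forming the conjunction of these CNFs. A certificate is a $t_n$-CNF, and $P_n$ has at most $2^{t_n}\cdot2^{t_n^2}\leq2^{2t_n^2}$ certificates.

Fix a level $n$ and write $t=t_n$. Let $\Phi_n$ be the family of all $t$-CNFs obtained by conjoining one certificate for each $P_{n'}$ with $n'\leq n$, and then substituting constants for all variables below level $n$. Let $W_n$ be the set of variables that occur in $\Phi_n$. Neither depends on $B$ or $F$. Using Equation~\ref{e:low},
\[|\Phi_n|\leq2^{4t^2}\cdot2^{2^n}\leq2^{5t^2}\qquad\mbox{and}\qquad|W_n|<2^{t+1}.\]
In particular, $W_n$ has at most $2^{(t+1)s}$ subsets of size less than $s$, and the same bound holds for the set of keys of variables in $W_n$.

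\step{Claim.}{\it With probability at least $1-2^{-n}$, the following holds for all $\varphi\in\Phi_n$ and all $y\in\bits^{2^n}$. If some admissible assignment satisfies $\varphi$, then some admissible assignment satisfies $\varphi$ and codes $y$ at level $n$.}

\smallskip
In proving the claim we ignore the levels below $n$. On the remaining levels $B$ and $F$ are $t$-thin. We apply Lemma~\ref{l:repair} three times. First we remove almost everything that can be removed. Next we put almost everything back, obtaining a solution with a short description. This short description then lets us delete what $y$ tells us to delete.

\step{Step 1.}
Condition on $F$ and on $B-B[F]$. For each $\varphi\in\Phi_n$, the statement ``$(B-B[F])\cup C$ satisfies $\varphi$'' is now a fixed $t$-CNF in the variables $C$ that have free keys, and $B[F]$ is still $t$-thin. Apply Lemma~\ref{l:repair} with $s=6t^2$ and take a union bound over $\varphi$. Except with probability $2^{-t^2}$, for every $\varphi\in\Phi_n$ that has an admissible solution there is a set $C\subseteq B[F]\cap W_n$ such that
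\begin{equation}\label{e:one}
|C|<6t^2\quad\mbox{and}\quad(B-B[F])\cup C\mbox{ satisfies }\varphi .
\end{equation}

\step{Step 2.}
Now condition on $B$ alone. Fix any $\varphi\in\Phi_n$ and any $C\subseteq W_n$ with $|C|<6t^2$. There are at most $2^{5t^2+6t^2(t+1)}\leq2^{7t^3}$ such pairs. Regard the statement ``$(B-B[G])\cup C$ satisfies $\varphi$'' as a condition on a set $G$ of keys. Each variable of $\varphi$ becomes either a constant or the negation of ``its key is in $G$,'' so this condition is a $t$-CNF in the keys. Apply Lemma~\ref{l:repair} to the $t$-thin set $F$ with $s=8t^3$. Except with probability $2^{-t^3}$, for every pair obeying Equation~\ref{e:one} there is a set $G\subseteq F$, consisting of keys of variables in $W_n$, such that
\begin{equation}\label{e:two}
|G|<8t^3\quad\mbox{and}\quad(B-B[G])\cup C\mbox{ satisfies }\varphi .
\end{equation}

\step{Step 3.}
Fix any $\varphi$ and $C$ as in Step~2, any set $G$ of fewer than $8t^3$ keys of variables in $W_n$, and any $y$. There are at most $2^{7t^3+8t^3(t+1)+t}\leq2^{9t^4}$ such quadruples. Condition on $F$. Let $D$ be the union of the rows $(n,u,v,x)$ for which $(n,u,v)\in F-G$ and $y_x=0$. Condition also on $B-D$. This determines
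\[Y=\bigl(B-(B[G]\cup D)\bigr)\cup C,\]
while $B\cap D$ is still $t$-thin. The statement ``$Y\cup Z$ satisfies $\varphi$'' is a $t$-CNF in the variables $Z\subseteq D$, and Equation~\ref{e:two} says that $Z=B\cap D$ satisfies it. Apply Lemma~\ref{l:repair} with $s=10t^4$. Except with probability $2^{-t^4}$, for every quadruple obeying Equation~\ref{e:two} there is a set $Z\subseteq B\cap D$ such that
\begin{equation}\label{e:three}
|Z|<10t^4\quad\mbox{and}\quad Y\cup Z\mbox{ satisfies }\varphi .
\end{equation}

\smallskip
Finally, for each of the $t^6$ strings $u$, the expected number of $v$ with $(n,u,v)\in F$ is $t^5/2$. By the Chernoff bound, all these numbers exceed $t^5/4$ except with probability $t^6e^{-t^5/16}$. The four failure probabilities sum to less than $2^{-n}$.

Suppose that none of the failures occurs. Given $y$ and a $\varphi$ with an admissible solution, take $C$, $G$, and $Z$ in turn, and let $X=Y\cup Z$. Then $X$ is admissible and satisfies $\varphi$. Call a key {\em exceptional\/} if it is in $G$ or is the key of an element of $C\cup Z$. There are fewer than $11t^4<t^5/4$ exceptional keys. For every key $(n,u,v)$ and every $x$ we have
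\[\Gamma_{n,u,v,x}(X)=
\begin{cases}1&\mbox{if the key is not free,}\\
y_x&\mbox{if the key is free and not exceptional.}\end{cases}\]
Every $u$ occurs in some key of level $n$ that is free and not exceptional. This gives part~\ref{p:advice} of Definition~\ref{d:codes}, and gives part~\ref{p:uniform} when $y_x=0$. Some $u$ occurs in no exceptional key of level $n$, and this gives part~\ref{p:uniform} when $y_x=1$. The claim is proved.

Since $\sum_{n\in\Lambda}2^{-n}<1$, we can fix $B$ and $F$ so that the conclusion of the claim holds at all levels. We now construct $X$ in stages, one for each level in increasing order.

\step{Stage $n$.}
We have already fixed an admissible assignment to the levels below $n$, and a certificate $\gamma_{n'}$ for each $P_{n'}$ with $n'<n$. Let ${\cal A}_n$ be the set of admissible assignments that extend the fixed part and satisfy these certificates. Inductively, ${\cal A}_n\neq\emptyset$.

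Among the sequences of answers that $P_n$ receives under members of ${\cal A}_n$, take the lexicographically greatest, with ``yes'' above ``no.'' Let $y^{(n)}$ be the output at its leaf. Let $\gamma_n$ be a certificate for this leaf that is satisfied by some member of ${\cal A}_n$. Then
\begin{equation}\label{e:forced}
(\forall X'\in{\cal A}_n)\,[\,X'\mbox{ satisfies }\gamma_n\longrightarrow P_n(X')=y^{(n)}\,].
\end{equation}
Indeed, consider the first node at which $X'$ leaves the chosen path. It cannot turn a ``yes'' into a ``no,'' because it satisfies $\gamma_n$. It cannot turn a ``no'' into a ``yes,'' by maximality.

Substituting the fixed part into $\bigwedge_{n'\leq n}\gamma_{n'}$ gives a member of $\Phi_n$ with an admissible solution. By the claim, some $X'\in{\cal A}_n$ satisfies $\gamma_n$ and codes $y^{(n)}$ at level $n$. Fix level $n$ permanently to agree with $X'$. Then $X'\in{\cal A}_{\lambda n}$, so the construction can continue.

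\smallskip
Let $X$ be the assignment fixed in the limit. It is admissible, so it has at most one variable from each row. Each $\gamma_n$ mentions only finitely many levels and holds throughout ${\cal A}_{n'}$ for all $n'>n$, so $X$ satisfies it. Thus $X\in{\cal A}_n$ for every $n$, and $P_n(X)=y^{(n)}$ by Equation~\ref{e:forced}. Since $X$ codes $y^{(n)}$ at level $n$, we are done.~\qed

For the inductive step we need a switching lemma. It is a variant of H{\aa}stad's lemma for block restrictions~\cite{Has} and of the projection lemma of Rossman, Servedio, and Tan~\cite{RST}. Our rows have unequal parameters, so we include a proof, which uses Razborov's encoding method~\cite{Raz}.

Suppose that the variables are partitioned into finite rows, and that each row $r$ has a parameter $p_r>0$ and a new variable $z_r$. Independently, make each row $r$ {\em open\/} with probability $p_r$, and {\em mark\/} each variable of $r$ with probability $p_r$. The resulting {\em projection\/} replaces unmarked variables by $0$, marked variables of closed rows by $1$, and marked variables of an open row $r$ by $z_r$.

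\begin{lemma}\label{l:switch}
Let $\psi$ be a $t$-DNF or a $t$-CNF, and suppose that $p_r\leq1/(20t)$ for every row that it mentions. With probability at least $1-4^{-s}$, the projection of $\psi$ has a decision tree of depth less than $s$.
\end{lemma}
\sproof
By negating, we may assume that $\psi$ is a DNF in which no term repeats a variable. We consider only the finitely many rows that it mentions. Let $\omega$ be an outcome of the random choices, and call the marked variables of open rows {\em stars}. Given a partial assignment $\alpha$ to the $z_r$, call a term {\em dead under $(\omega,\alpha)$} if one of its literals is made false by the projection together with $\alpha$.

The following tree computes the projection of $\psi$. With answers $\alpha$ so far, find the first term that is not dead, and output $0$ if there is none. If this term has no star in an unqueried row, output $1$. Otherwise query $z_r$ for every unqueried row $r$ in which the term has a star, and repeat.

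Suppose that this tree has a path with at least $s$ queries. Take the first such path and keep its first $s$ queries. Let $T_1,\ldots,T_j$ be the terms that cause them, and let $E_i$ be the set of rows queried for $T_i$, with $E_j$ possibly cut short. Obtain $\omega'$ from $\omega$ as follows: for each $i$ and each row in $E_i$, close the row and unmark those of its stars that occur negated in $T_i$. If $e$ variables are unmarked in this way, then
\[\Pr[\omega]\leq\eta^{s+e}\Pr[\omega'],\qquad\mbox{where }\eta=\frac1{19t}.\]
For each of the $s$ rows in order, record four items: the position in its term $T_i$ of one of its variables, whether it is the last row of $E_i$, the answer to its query, and the set of positions in $T_i$ of its newly unmarked variables.

We can recover $\omega$ from $\omega'$ and this record. Suppose that we have restored the rows in $E_1,\ldots,E_{i-1}$, obtaining $\omega_i$, and that we know their answers $\alpha$. The outcome $\omega_i$ differs from $\omega$ only by giving values to the stars in $E_i,\ldots,E_j$. Hence the terms before $T_i$ are dead under $(\omega_i,\alpha)$. The term $T_i$ is not, since its stars in $E_i$ received the values that it asks for, and it has no stars in $E_{i+1},\ldots,E_j$. So we can identify $T_i$, and then the record lets us restore $E_i$.

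Summing over $\omega'$ and over all records, the probability of such an $\omega$ is at most $\bigl(4t\eta(1+\eta)^t\bigr)^s\leq\bigl(\frac4{19}e^{1/19}\bigr)^s\leq4^{-s}$.~\qed

\noindent{\bf Proof of Theorem~\ref{t:code} for $k\geq2$}\quad
Let $a'$ be the constant that the theorem gives for $k-1$ and $c+1$. Put $a=a'+c+2$, and let $\lambda$ be large. We describe the case of odd $k$, in which the last two quantifiers of $\Gamma$ are $(\forall w_{k-1})(\exists w_k)$. For even $k$, interchange the constants $0$ and $1$ in the projection. Lemma~\ref{l:switch} still applies, as one sees by complementing all variables.

Choose a projection with $p_r=2^{-(c+1)n}$ for the rows of level $n$. We want the following to hold at each level $n$, where $t=2^{cn}$.
\begin{enumerate}
\item Every row of level $n$ has a marked variable.
\item For all $u,v,x,w_1,\ldots,w_{k-2}$ and every $w'\in\bits^{a'n}$, there is a $w_{k-1}$ with prefix $w'$ such that the row $(n,u,v,x,w_1,\ldots,w_{k-1})$ is open.
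\item Take any bottom CNF or DNF of a formula of $P_n$, and substitute any constants for the variables below level $n$. The projection of the result has a decision tree of depth at most $(k+3)t$.
\end{enumerate}
The first two items consist of $2^{O(n)}$ requirements, each failing with probability at most $e^{-2^n}$. The third consists of at most $2^t\cdot2^{kt}\cdot2^{2^n}\leq2^{(k+2)t}$ requirements. Since $2^{-(c+1)n}\leq1/(20t)$, Lemma~\ref{l:switch} shows that each of these fails with probability at most $4^{-(k+3)t}$. For large $\lambda$ the sum of all failure probabilities over all levels is less than $1$. Fix a projection that meets every requirement.

For $w\in\bits^{an}$, let $\bar w$ be its prefix of length $a'n$. For the row $r=(n,u,v,x,w_1,\ldots,w_{k-1})$, identify $z_r$ with the variable $[n,\bar u,\bar v,x,\bar w_1,\ldots,\bar w_{k-1}]$ of ${\cal S}(k-1,a',\lambda)$. Every assignment $X'$ to that system now induces an assignment $X$ to ${\cal S}(k,a,\lambda)$. By the first item, the disjunction of a row $r$ equals $z_r$ if $r$ is open and equals $1$ if $r$ is closed. So the second item gives
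\[\Gamma_{n,u,v,x}(X)=\Gamma_{n,\bar u,\bar v,x}(X').\]
Thus if $X'$ codes $y$ at level $n$, so does $X$.

As a function of $X'$, each bottom CNF or DNF in $P_n$ has a decision tree of depth at most $2^n+(k+3)t\leq t'$, where $t'=2^{(c+1)n}$. The tree first reads $X'$ below level $n$, which determines $X$ below level $n$, and then uses the third item. So we can rewrite each bottom CNF as a $t'$-DNF, or each bottom DNF as a $t'$-CNF, and merge it with the gate above. This turns $P_n$ into a $(k,t')$-procedure $P'_n$, mentioning at most $2^t+2^n$ variables, with $P'_n(X')=P_n(X)$. The induction hypothesis gives an $X'$ that codes $P'_n(X')$ at every level $n$, and the induced $X$ is as required.~\qed

We can now prove the main result.

\begin{theorem}\label{t:main}
For each $k\geq1$ there is an oracle $A$ such that
\[\ph^A=\SigA{k+2}=\et^{\SigA{k+1}}\subseteq\SigA k/\poly .\]
Moreover, every set in ${\rm E}^{\SigA{k+1}}$ is accepted, relative to $A$, by a linear-time $\Sigma_k$ machine with linear advice. For $k=1$ this machine has at most one accepting path for each input and each advice string.
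\end{theorem}
\sproof
Take $a$ and $\lambda$ from Theorem~\ref{t:code} with $c=2$. Represent the variable $[n,u,v,x,w_1,\ldots,w_k]$ by the string $uvxw_1\cdots w_k$, whose length determines $n$. Our oracle will contain only strings of this form.

Let $H^A$ be the set of strings $x=1^e0z10^j$ such that the $e$th deterministic oracle machine, with oracle $K_{k+1}^A$, accepts $z$ within $2^{|x|}$ steps. Running these computations for all $x$ of length $n$ takes at most $4^n$ queries, each of length at most $2^n$. So the characteristic string of $H^A\cap\bits^n$ is $P_n(A)$ for a $(k+1,4^n)$-procedure $P_n$ that does not depend on $A$. Let $A$ be the assignment that Theorem~\ref{t:code} provides for these procedures.

Let $L\in\et^{\SigA{k+1}}$. Then some machine $e$ decides $L$ with oracle $K_{k+1}^A$ in time $2^{g(m)}$ on inputs of length $m$, where $g$ is a polynomial. If $L\in{\rm E}^{\SigA{k+1}}$, we can take $g$ to be linear. Let $n$ be the least level that is at least $g(m)+m+e+2$, and note that $n=O(g(m)+m)$. For $|z|=m$, let $x=1^e0z10^j$ be padded to length $n$. Then $z\in L$ if and only if $x\in H^A$.

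By part~\ref{p:advice} of Definition~\ref{d:codes}, there is a pair $(u,v)$, depending only on $n$, such that $z\in L\longleftrightarrow\Gamma_{n,u,v,x}(A)=1$. This is a $\Sigma_k$ computation with time and advice $O(n)$. For $k=1$ it is unambiguous, since $A$ has at most one string in each row. By part~\ref{p:uniform}, $L\in\SigA{k+2}$. The inclusions $\SigA{k+2}\subseteq\ph^A\subseteq\et^{\SigA{k+1}}$ hold for every oracle.~\qed

\begin{corollary}\label{c:yap}~
\begin{enumerate}
\item For each $k\geq1$ there is an oracle relative to which $\Pi_k^{\rm p}\subseteq\Sig k/\poly$ and $\ph\neq\p^{\Sig{k+1}}$.
\item There is an oracle relative to which $\np\subseteq\rsp{SN}$, $\ph\neq\p^{\Sig2}$, and $\Sigma_2\et\subseteq{\rm UP}/\poly$.
\end{enumerate}
\end{corollary}
\sproof
By the relativized time hierarchy theorem, $\p^{K_{k+1}^A}\neq\et^{K_{k+1}^A}$. For the second part take $k=1$, and use the characterization of $\rsp{SN}$ from Section~\ref{s:defs} and the inclusion $\Sigma_2\et\subseteq\et^{\Sig2}$.~\qed

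\section{Underproductive Reductions and the Third Level}\label{s:under}

The proof of Theorem~\ref{t:main} depends on the fact that almost every advice string claims both possible answers. An underproductive reduction rules this out, and we show that it does yield a stronger collapse. The idea of shrinking the set of advice strings consistent with a list of examples comes from Bshouty et al.~\cite{BCGKT} and from~\cite{KW}. The hashing argument is Sipser's~\cite{Sip}.

\begin{theorem}\label{t:uup}
$\np\subseteq\rsp U\longrightarrow\ph=\thetathree$. This implication holds relative to every oracle.
\end{theorem}
\sproof
Let $\sat\leq_{\rm T}^{\rm U}S$ via $N$, with $S$ sparse. (For the relativized statement, use $K_1^A$ in place of $\sat$.) Since $\thetathree$ is closed under complement, it suffices to show that each $L\in\Sig3$ is in $\thetathree$. Write
\[z\in L\longleftrightarrow(\exists u)(\forall v)\,[\,g(z,u,v)\in\sat\,],\]
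where $u$ and $v$ have polynomial length, $g$ is computable in polynomial time, and $|g(z,u,v)|\leq m$ for some $m$ polynomial in $|z|$.

Choose $r$, polynomial in $m$, so that $r-1$ bits can encode the part of $S$ that $N$ can query on inputs of length at most $m$. Decode each $\alpha\in\bits^r$ as a finite set $S_\alpha$, ignoring the last bit. We consider lists $\sigma$ of pairs $(x,b)$ with $|x|\leq m$ and $b\in\bits$. Let $V(\sigma)$ be the set of $\alpha$ such that, for each $(x,b)$ in $\sigma$, $N^{S_\alpha}(x)$ has an {\bf acc} path if $b=1$ and a {\bf rej} path if $b=0$. Membership in $V(\sigma)$ is an NP predicate. Call $\sigma$ {\em true\/} if $b=\chi_{\sat}(x)$ for all its pairs; in that case $|V(\sigma)|\geq2$. Because $N$ is underproductive for every oracle,
\begin{equation}\label{e:disj}
V(\sigma+(x,0))\mbox{ and }V(\sigma+(x,1))\mbox{ are disjoint subsets of }V(\sigma).
\end{equation}

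Let $d$ be the least positive integer such that $2^d\geq2\ell$, where $\ell=3dr+m+2$. A {\em $j$-family\/} is a list of $\ell$ linear maps from $\bits^{3dr}$ to $\bits^{jd+1}$ over ${\rm GF}(2)$. It {\em separates\/} $\sigma$ if each element of the Cartesian power $V(\sigma)^{3d}$ collides, under at least one of the maps, with no other element of that power. This is a coNP predicate, with the following two properties.
\begin{itemize}
\item[(a)] If a $j$-family separates $\sigma$, then $|V(\sigma)|\leq2^{(j+1)/3}$. For in this case $|V(\sigma)|^{3d}\leq\ell2^{jd+1}\leq2^{(j+1)d}$.
\item[(b)] Given at most $2^{m+1}$ lists $\sigma$, each with $|V(\sigma)|\leq2^{j/3}$, a single $j$-family separates them all. For under a random map a given element has a collision with probability at most $1/2$, and at most $2^{m+1+3dr}=2^{\ell-1}$ pairs of a list and an element need to be considered.
\end{itemize}

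A {\em configuration\/} is a triple $(\sigma,j,h)$ in which $\sigma$ is true, $j\geq0$, and $h$ is a $j$-family that separates $\sigma$. Its {\em cost\/} is $j$ plus the number of pairs in $\sigma$. By~(b), the empty list has a configuration of cost $3r$. The existence of a configuration of cost at most $c$ is a $\Sig2$ predicate. So $O(\log m)$ queries find the minimum cost $c^*$.

Let $(\sigma,j,h)$ have cost $c^*$. By~(a), $2\leq|V(\sigma)|\leq2^{(j+1)/3}$, and so $j\geq2$. Let $|x|\leq m$ and $b=\chi_{\sat}(x)$. By minimality, no $(j-2)$-family separates the true list $\sigma+(x,b)$. So (b) gives $|V(\sigma+(x,b))|>2^{(j-2)/3}$, and Equation~\ref{e:disj} gives
\[|V(\sigma+(x,1-b))|<2^{(j+1)/3}-2^{(j-2)/3}=2^{(j-2)/3}.\]
Consequently, if $x\notin\sat$ then no $(j-2)$-family separates $\sigma+(x,0)$, whereas by~(b) a single $(j-2)$-family separates $\sigma+(x,0)$ for all $x\in\sat$ of length at most $m$.

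Therefore $z\in L$ if and only if there are a configuration $(\sigma,j,h)$ of cost $c^*$, a $(j-2)$-family $h'$, and a string $u$ such that $h'$ separates $\sigma+(g(z,u,v),0)$ for every $v$. Given $c^*$, this is one more $\Sig2$ query.~\qed

The next theorem shows that the number of queries is optimal up to a constant factor for relativizing proofs. In particular, it confirms in relativized form the conjecture of~\cite{CHW} that underproductive reductions give no collapse to $\Sig2$. Tables with one mark per row, simplified by successive random restrictions, are also the basis of Mahmoud's construction~\cite{Mah}. We use H{\aa}stad's switching lemma~\cite{Has} in the following form. There is a constant $C_0$ such that, if each variable is independently left free with probability $p$ and is otherwise set at random, then a $w$-DNF fails to have a decision tree of depth $s$ with probability at most $(C_0pw)^s$.

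\begin{theorem}\label{t:ulow}
There is an oracle $A$ such that $\np^A\subseteq\rspA U$, and yet some set in $\Theta_3^{{\rm p},A}$ is decided by no polynomial-time machine that has free access to $A$ and asks at most $\log n$ queries to a $\SigA2$ set. In particular, $\SigA2\neq\Pi_2^{{\rm p},A}$.
\end{theorem}
\sproof
The {\em table of order $n$} consists of the strings $0iw\in A$ with $|i|=|w|=n$. We call $i$ a row and $w$ its label. Each row will have at most one label. Let $L$ be the set of all $1^n$ such that $\min\{n,e_n\}$ is odd, where $e_n$ is the number of unlabeled rows of order $n$. For $j\leq n$ the statement $e_n\geq j$ is a $\SigA2$ predicate, so $L\in\Theta_3^{{\rm p},A}$.

The rest of $A$ stores decision trees $T_{q,J}$. Here $q$ is a string and $J$ is a set of rows with a description of length $O(|q|^2)$. The tree has depth at most $4|q|^2$, its inner nodes ask for the labels of rows of order less than $|q|$, and its leaves are labeled $0$ or $1$. We store it using the strings $1\langle q,J,\pi,z\rangle$, padded to length greater than $2|q|$, where $\pi$ lists the answers on the path to a node and $z$ is a prefix of that node's content.

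The reducing machine $N$, on input $q$, reads a set $J$ for length $|q|$ from a tally oracle. It then walks down $T_{q,J}$, finding the content of each node by prefix search. When a row is queried, it guesses the label and checks the guess against $A$. At a leaf it ends in {\bf acc} or {\bf rej} as the leaf directs. A wrong guess, malformed data, or an overlong walk leads to~{\bf ?}. Whatever its second oracle is, $N$ has at most one path that avoids~{\bf ?}, so it is always underproductive. We will ensure that for each length there is a $J$ with which $N$ correctly decides $K_1^A$. This gives $\np^A\subseteq\rspA U$.

\step{Stage for $M$.}
Let $M$ be the next deterministic machine with oracles $A$ and $K_2^A$, clocked to time $n^c$ with $c\geq2$ and to $\log n$ queries to $K_2^A$. Choose a power of two $n$ that is sufficiently large and exceeds all lengths used so far. Put $t=n^c$ and $b=\log(2t)$. All tables of order at most $t$ that have not been defined, other than that of order $n$, are left empty. Consider the untreated strings $q$ with $|q|\leq n$ in order of length. For each, $\chi_{K_1^A}(q)$ is already determined, and we store it as a one-leaf tree $T_{q,\emptyset}$.

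For $f:\bits^n\to\bits^b$ and a set $J$ of at most $n$ rows, let $A(f,J)$ be the oracle in which each row $i\notin J$ of order $n$ has label $f(i)0^{n-b}$ and the rows in $J$ are unlabeled. We maintain a set $I$ of rows on which $f$ is undecided. Initially $I=\bits^n$.

For $\ell=\log n+1,\ldots,\log t$ in turn, we treat all $q$ with $2^{\ell-1}<|q|\leq2^\ell$. Whether $q\in K_1^{A(f,J)}$ does not depend on the trees stored in this round or later. So it is expressed by a $bt$-DNF in the bits of the values $f(i)$ with $i\in I-J$. Put $s=4^\ell$. There are at most $2^{2^\ell+1+n(n+1)}\leq2^{s/2}$ pairs $(q,J)$.

Apply a random restriction with $p=t^{-2}$ to the undecided bits of $f$. For large $n$ we have $C_0pbt\leq1/2$, so all these DNFs get decision trees of depth $s$, except with probability $2^{-s/2}$. By Chebyshev's inequality, with probability at least $1/2$ at least $p^b|I|/2$ rows stay completely free. Fix a restriction with both properties. Let the completely free rows be the new $I$, and set the remaining bits of the other rows arbitrarily. Store the resulting trees as the $T_{q,J}$, replacing each query to a bit by a query to its row. These trees never ask about a row in $J$, and they stay correct under further restrictions. Throughout the rounds we have $|I|\geq2^n(p^b/2)^{\log t}=2^{n-O(\log^3n)}$, which justifies the use of Chebyshev's inequality.

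Now the run of $M$ on $1^n$ depends only on the table of order $n$. A {\em certificate\/} for a run is the conjunction of unit clauses recording its direct queries to that table and of one CNF from the $\Sigma_2[t]$ formula of each $K_2^A$ query answered ``yes.'' Certificates are $t$-CNFs, and there are at most $2^t\cdot2^{t\log n}\leq2^{t^2}$ of them.

\step{Claim.}{\it We can complete $f$ so that the following holds for every certificate $\varphi$ and every $J\subseteq I$ with $|J|<n$. If $A(f,J)$ satisfies $\varphi$, then so does $A(f,J\cup\{i\})$ for some $i\in I-J$.}

\smallskip
Complete $f$ uniformly at random, fix $(\varphi,J)$, and put $s=3t^2$. Independently choose a uniformly random set $Q\subseteq I-J$ of size $s$. Let $\cal E$ be the event that $A(f,J)$ satisfies $\varphi$ but $A(f,J\cup Q')$ does not for any nonempty $Q'\subseteq Q$. Given $Q$ and the values of $f$ outside $Q$, the $s$ table strings in the rows of $Q$ form a $t$-thin set. Hence $\Pr[{\cal E}]\leq2^{-s}$ by Lemma~\ref{l:repair}.

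Suppose that $f$ violates the claim for $(\varphi,J)$. For each $i\in I-J$, choose a clause of $\varphi$ that $A(f,J\cup\{i\})$ falsifies. The probability that the clause of some $i\in Q$ mentions another row of $Q$ is at most $s^2t/(|I|-n)\leq1/2$. If no such clause does, then $\cal E$ occurs. So a violation has probability at most $2^{1-s}$. There are at most $2^{2t^2}$ pairs $(\varphi,J)$, and the claim follows.

Fix such an $f$. Starting from $J_0=\emptyset$, obtain $J_{j+1}$ by adding one row to $J_j$ so as to preserve a certificate that $A(f,J_j)$ satisfies for its own run. Suppose that $M$ decides ``$1^n\in L$'' correctly for all of $J_0,\ldots,J_n$. Then consecutive runs have different outputs. Their first different oracle answer must be a $K_2^A$ answer that changes from ``no'' to ``yes.'' So the sequences of $K_2^A$ answers, padded to $\log n$ bits, strictly increase in lexicographic order. But there are only $n$ such sequences. Hence $M$ errs for some $J_j$. We adopt the table of $A(f,J_j)$, and use $J_j$ as the advice for the lengths $n+1,\ldots,t$. This ends the stage, and later stages change no string of length at most $t$.~\qed

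\section{Overproductive Reductions and the Second Level}\label{s:over}

Cai, Hemaspaandra, and Wechsung~\cite{CHW} proved that $\np\subseteq\rsp O$ implies $\ph=\Sig2$. For robustly strong reductions, which are both underproductive and overproductive for every oracle, the collapse reaches $\zpp^{\np}$~\cite{KW}. They asked whether the latter result extends to overproductive reductions. A much simpler form of the deletion idea of Section~\ref{s:main} shows that no relativizing proof can extend it.

\begin{theorem}\label{t:olow}
$(\exists A)\,[\,\np^A\subseteq\rspA O\ \wedge\ \SigA2\not\subseteq\bpp^{\np^A}\,]$.
\end{theorem}
\sproof
In this proof, level $n$ consists of the strings $\kappa qwb$ with $|\kappa|=|q|=|w|=n$ and $b\in\bits$. We call $\kappa$ the key and $(\kappa,q,b)$ the row. Each level is built by placing one string in each row, choosing a key $\kappa_n$, and then deleting, for each $q$, the string in row $(\kappa_n,q,1-\chi_{K_1^A}(q))$. This is well defined because $\chi_{K_1^A}(q)$ depends only on lower levels.

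On input $q$, the reducing machine reads a key $\kappa$ from a tally oracle and guesses $w$ and $b$. If $\kappa qwb\in A$, it ends in {\bf acc} for $b=1$ and in {\bf rej} for $b=0$. Otherwise it ends in~{\bf ?}. The row of the correct answer is never emptied, so the machine is overproductive for every key. With the keys $\kappa_n$ it strongly reduces $K_1^A$ to a tally set.

Let $L=\{1^n\mid\kappa_n\mbox{ begins with }1\}$. Since $\kappa_n$ is the only key of level $n$ that has an empty row, $L\in\SigA2$. We diagonalize against each probabilistic machine $M$ with oracle $K_1^A$ and polynomial time bound $t=t(n)\geq n$. Take $n$ large, complete the levels below $n$ arbitrarily, and make all choices at levels $n,\ldots,t$ uniformly and independently. For $n\leq j\leq t+1$, let $A_j$ be the oracle in which the deletions have been made only at the levels below $j$.

Fix the coins of $M$, and compare its runs on $1^n$ for $A_j$ and $A_{j+1}$. For each query answered ``yes'' in either run, select the first satisfied term of the query's DNF. Each run selects at most $t^2$ strings in this way. If the runs differ, then at their first difference a selected term contains a string deleted at level $j$. The run for $A_j$ is independent of $\kappa_j$, so it selects such a string with probability at most $t^22^{-j}$. Given $A_{j+1}$ and $\kappa_j$, each deleted string is uniform within its row, so the same bound holds for the other run.

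Summing over $j$, the runs for $A_n$ and $A_{t+1}$ differ with probability at most $4t^22^{-n}$. Since $A_n$ is independent of $\kappa_n$, the machine is correct for $A_{t+1}$ with probability at most $1/2+4t^22^{-n}<2/3$. Fix the levels $n,\ldots,t$ so that its success probability is below $2/3$, and go on to the next machine.~\qed

\section{Conclusions and Open Problems}

Relativizing proofs can sharpen Yap's theorem within the third level, but they cannot reach $\p^{\Sig2}$. The obstacle is advice that proves contradictory answers. When a reduction excludes such advice, logarithmically many $\Sig2$ queries suffice, and relative to an oracle that many are needed. When it instead excludes advice that proves nothing, the hierarchy falls to $\Sig2$, but relative to an oracle it does not fall to $\bpp^{\np}$.

Two questions remain. First, is there a nonrelativizing proof that $\et^{\Sig2}\not\subseteq\np/\poly$, or that $\np\subseteq\conp/\poly$ implies $\ph=\p^{\Sig2}$? Second, does the barrier survive when the machines are also given a low-degree extension of the oracle? Our argument does not address that setting, since it relies on each clause of a certificate mentioning only a few of the oracle's bits.

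\begin{thebibliography}{99}\small

\bibitem{AvM} B.~Ayd{\i}nl{\i}o\u{g}lu and D.~van Melkebeek. Nondeterministic circuit lower bounds from mildly derandomizing Arthur-Merlin games. {\em Computational Complexity}, 26, 2017. Also ECCC TR12-080.

\bibitem{BCGKT} N.~Bshouty, R.~Cleve, R.~Gavald\`a, S.~Kannan, and C.~Tamon. Oracles and queries that are sufficient for exact learning. {\em Journal of Computer and System Sciences}, 52, 1996.

\bibitem{CCHO} J.~Cai, V.~Chakaravarthy, L.~Hemaspaandra, and M.~Ogihara. Competing provers yield improved Karp-Lipton collapse results. {\em Information and Computation}, 198, 2005.

\bibitem{CHW} J.~Cai, L.~Hemaspaandra, and G.~Wechsung. Robust reductions. {\em Theory of Computing Systems}, 32, 1999.

\bibitem{CK} R.~Chang and J.~Kadin. The Boolean hierarchy and the polynomial hierarchy: A closer connection. {\em SIAM Journal on Computing}, 25, 1996.

\bibitem{CHR} L.~Chen, S.~Hirahara, and H.~Ren. Symmetric exponential time requires near-maximum circuit size. In {\em Proc.\ 56th STOC}, 2024.

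\bibitem{FS} L.~Fortnow and R.~Santhanam. Infeasibility of instance compression and succinct PCPs for NP. {\em Journal of Computer and System Sciences}, 77, 2011.

\bibitem{FSS} M.~Furst, J.~Saxe, and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. {\em Mathematical Systems Theory}, 17, 1984.

\bibitem{GB} R.~Gavald\`a and J.~Balc\'azar. Strong and robustly strong polynomial-time reducibilities to sparse sets. {\em Theoretical Computer Science}, 88, 1991.

\bibitem{Has} J.~H{\aa}stad. {\em Computational Limitations of Small-Depth Circuits}. MIT Press, 1987.

\bibitem{Hel} H.~Heller. On relativized exponential and probabilistic complexity classes. {\em Information and Control}, 71, 1986.

\bibitem{HV} E.~Hirsch and I.~Volkovich. The ultimate Karp-Lipton collapse. arXiv:2611.16096, 2026.

\bibitem{KL} R.~Karp and R.~Lipton. Some connections between nonuniform and uniform complexity classes. In {\em Proc.\ 12th STOC}, 1980.

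\bibitem{Ko} K.~Ko. Relativized polynomial time hierarchies having exactly $k$ levels. {\em SIAM Journal on Computing}, 18, 1989.

\bibitem{KW} J.~K\"obler and O.~Watanabe. New collapse consequences of NP having small circuits. {\em SIAM Journal on Computing}, 28, 1998.

\bibitem{Li} Z.~Li. Symmetric exponential time requires near-maximum circuit size: Simplified, truly uniform. In {\em Proc.\ 56th STOC}, 2024.

\bibitem{Lon} T.~Long. Strong nondeterministic polynomial-time reducibilities. {\em Theoretical Computer Science}, 21, 1982.

\bibitem{Mah} M.~A.~Mahmoud. An oracle relative to which the Boolean hierarchy collapses to its second level and $\Sigma_2^p\neq\Pi_2^p$. arXiv:2612.31912, 2026.

\bibitem{Raz} A.~Razborov. Bounded arithmetic and lower bounds in Boolean complexity. In {\em Feasible Mathematics II}. Birkh\"auser, 1995.

\bibitem{RST} B.~Rossman, R.~Servedio, and L.-Y.~Tan. An average-case depth hierarchy theorem for Boolean circuits. In {\em Proc.\ 56th FOCS}, 2015.

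\bibitem{Sip} M.~Sipser. A complexity theoretic approach to randomness. In {\em Proc.\ 15th STOC}, 1983.

\bibitem{Wil} C.~Wilson. Relativized circuit complexity. {\em Journal of Computer and System Sciences}, 31, 1985.

\bibitem{Yap} C.~Yap. Some consequences of non-uniform conditions on uniform classes. {\em Theoretical Computer Science}, 26, 1983.

\end{thebibliography}

\end{document}
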